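# A short proof that projection algebras are coreflective in regular ∗-semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** East, Gray, Azeef Muhammed and Ruškuc associated a chain semigroup $\mathrm{PG}(P)$ to every projection algebra $P$. They proved that $\mathrm{PG}$ is left adjoint to the functor sending a regular ∗-semigroup to its projection algebra, and that this adjunction is a coreflection. Their proof rests on a structure theorem representing regular ∗-semigroups by ordered groupoids. We give a short proof directly from the axioms. The adjunction and coreflectivity come down to three one-line calculations. Two further lemmas recover the description of the free object by chains, including its multiplication.

## 1. The theorem and its background

Maps on elements are written on the right.

A *regular ∗-semigroup* is a semigroup $T$ with a unary operation satisfying
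$$a^{**}=a,\qquad (ab)^*=b^*a^*,\qquad aa^*a=a.$$
These form a category $\mathbf{RSS}$, whose morphisms are the homomorphisms preserving ${}^*$.

A *projection algebra* is a set $P$ with maps $\theta_p\colon P\to P$ $(p\in P)$ such that, for all $p,q\in P$:

- (P1) $p\theta_p=p$;
- (P2) $\theta_p\theta_p=\theta_p$;
- (P3) $p\theta_q\theta_p=q\theta_p$;
- (P4) $\theta_p\theta_q\theta_p=\theta_{q\theta_p}$;
- (P5) $\theta_p\theta_q\theta_p\theta_q=\theta_p\theta_q$.

These form a category $\mathbf{PA}$, whose morphisms are the maps $\phi$ with $(q\theta_p)\phi=(q\phi)\theta_{p\phi}$.

For a regular ∗-semigroup $T$, let $\mathbf P(T)=\{p\in T:p^2=p=p^*\}$ be its set of *projections*. Every element $a^*a$ is a projection. Hence, for $e\in\mathbf P(T)$ and $a\in T$, so is
$$e^a:=a^*ea=(ea)^*(ea),$$
and $(e^a)^b=e^{ab}$. For projections $p,q$ we have
$$pq=(pq)(pq)^*(pq)=(pq)^2. \tag{1}$$
It follows that $q\theta_p:=q^p=pqp$ makes $\mathbf P(T)$ a projection algebra. Restricting morphisms gives a functor $\mathbf P\colon\mathbf{RSS}\to\mathbf{PA}$.

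For a projection algebra $P$, let $S(P)$ be the semigroup with generators $x_p$ $(p\in P)$ and the following relations, for all $p,q\in P$:

- (R1) $x_px_p=x_p$;
- (R2) $x_px_qx_px_q=x_px_q$;
- (R3) $x_px_qx_p=x_{q\theta_p}$.

**Theorem A.** *Let $P$ be a projection algebra.*

1. *Reversal of words makes $S(P)$ a regular ∗-semigroup, and $p\mapsto x_p$ is an isomorphism of projection algebras $P\to\mathbf P(S(P))$.*
2. *For every regular ∗-semigroup $T$ and every morphism $\phi\colon P\to\mathbf P(T)$, there is a unique ∗-homomorphism $S(P)\to T$ with $x_p\mapsto p\phi$.*

*Consequently $P\mapsto S(P)$ is a full embedding $\mathbf{PA}\to\mathbf{RSS}$ that is left adjoint to $\mathbf P$. In particular, $\mathbf{PA}$ is coreflective in $\mathbf{RSS}$.*

**Theorem B.** *The chain semigroup $\mathrm{PG}(P)$, whose definition is recalled in Section 3, is well defined. The map $[p_1,\dots,p_k]\mapsto x_{p_1}\cdots x_{p_k}$ is a ∗-isomorphism $\mathrm{PG}(P)\to S(P)$, natural in $P$. Thus Theorem A holds for the functor $\mathrm{PG}$ itself.*

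### Previous work

These statements are due to East, Gray, Azeef Muhammed and Ruškuc [1]. Together they comprise the main theorem [1, Theorem 5.1], the construction of $\mathrm{PG}(P)$ in [1, Section 4], and the presentation [1, Theorem 7.2]. Imaoka [6] had earlier shown that every projection algebra comes from some regular ∗-semigroup; see also Jones [7].

The proof in [1] makes the chains into an ordered groupoid and verifies the axioms of a *chained projection groupoid*. It then obtains a semigroup from the theorem of East and Azeef Muhammed [2, Theorem 8.1] that the category of such groupoids is isomorphic to $\mathbf{RSS}$. Freeness is proved on the groupoid side, and the presentation is derived afterwards. The sequel [5] quotes these results from [1].

There are analogous theorems for larger classes. Die and Wang [4] treat DRC-restriction semigroups by extending the categorical method. East, Fresacher, Azeef Muhammed and Stokes [3, Section 8] treat DRC-semigroups, and they define their free objects by presentations, as we do here. Semigroups in these classes need not be regular or have an involution, so specialising to $\mathbf{RSS}$ takes a further argument.

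### What is new

The contribution is the proof, which assumes no result from the papers above. It has two ingredients.

- The identity $aa^*a=a$ follows from (R1)–(R3) by a one-line induction. As a result, Theorem A needs no paths, orders, normal forms or groupoids.
- One explicit rule turns words into chains, and it respects (R1)–(R3). This proves Theorem B. Associativity of the chain product and its independence of representatives then need no checking.

I know of no earlier proof along these lines. Representing projections by the maps $\theta_p$ is a classical idea from the theory of fundamental semigroups [6, 7]. Rewriting a product of idempotents inside one $\mathscr D$-class goes back to FitzGerald [8], and versions for projections appear in [1, 2]. Checking a rewriting rule against the defining relations is the idea of the Reidemeister–Schreier method, which [5] applies to the maximal subgroups of $\mathrm{PG}(P)$.

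## 2. Proof of Theorem A

Write $S=S(P)$, and let $X\subseteq S$ be the set of elements represented by single letters. The reverse of each defining relation is again a defining relation. So reversal induces an operation ${}^*$ on $S$ that fixes $X$ pointwise and satisfies $a^{**}=a$ and $(ab)^*=b^*a^*$.

For $a=x_{p_1}\cdots x_{p_k}$, applying (R1) and then (R3) from the middle outwards gives
$$a^*a=x_{p_k}\cdots x_{p_2}x_{p_1}x_{p_2}\cdots x_{p_k}=x_{p_1\theta_{p_2}\cdots\theta_{p_k}}\in X. \tag{2}$$

**Regularity.** We prove $aa^*a=a$ by induction on the length of a word for $a$. For $a\in X$ it follows from (R1). Now let $a=bx$, where $x\in X$ and $bb^*b=b$. Put $y=b^*b$. Then $b=by$, and $y\in X$ by (2). By (R1) and (R2),
$$aa^*a=bx\,yx=b\,yx\,yx=b\,yx=a. \tag{3}$$

**The projections.** Every element of $X$ is a projection. Conversely, a projection $a$ equals $a^*a$, which lies in $X$ by (2). So $p\mapsto x_p$ maps $P$ onto $\mathbf P(S)$, and it is a morphism by (R3).

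**Injectivity.** By (P2), (P5) and (P4), the maps $\theta_p$ satisfy (R1), (R2) and (R3). So $x_p=x_q$ in $S$ implies $\theta_p=\theta_q$. Then (P1) and (P3) give
$$p=p\theta_p\theta_p=p\theta_q\theta_p=q\theta_p=q\theta_q=q. \tag{4}$$
This proves part 1.

**The universal property.** The projections $p\phi\in T$ satisfy (R1) by definition, (R2) by (1), and (R3) because $\phi$ is a morphism. So $x_p\mapsto p\phi$ extends uniquely to a homomorphism $S\to T$. It preserves ${}^*$, since in both semigroups ${}^*$ reverses a product of projections. This proves part 2.

**The adjunction.** From now on identify $p$ with the element $x_p$ of $S$, so that $\mathbf P(S(P))=P$. For a morphism $\phi\colon P\to Q$, let $S(\phi)\colon S(P)\to S(Q)$ be its unique extension. This defines a functor, and $\mathbf P\circ S$ is the identity functor. By part 2, restriction is a bijection
$$\mathbf{RSS}(S(P),T)\longrightarrow\mathbf{PA}(P,\mathbf P(T)).$$
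It is natural because restriction commutes with composition. Taking $T=S(Q)$ shows that the functor is full and faithful. It is injective on objects because $\mathbf P(S(P))=P$. ∎

## 3. Proof of Theorem B

### The chain semigroup

We first recall the definition from [1]. Elements $p,q\in P$ are *friendly* if $q\theta_p=p$ and $p\theta_q=q$. A *path* is a nonempty tuple $(p_1,\dots,p_k)$ whose consecutive entries are friendly. A pair $(e,f)$ is *$p$-linked* if $e\theta_p\theta_f=f$ and $f\theta_p\theta_e=e$.

Let $\approx$ be the equivalence on paths generated by the following replacements of consecutive entries:

- (Ω1) $(p,p)\approx(p)$;
- (Ω2) $(p,q,p)\approx(p)$, for friendly $p,q$;
- (Ω3) $(e,e\theta_p,f)\approx(e,f\theta_p,f)$, for $p$-linked $(e,f)$.

Step 1 below confirms that the tuples in (Ω3) are paths. The elements of $\mathrm{PG}(P)$ are the $\approx$-classes $[p_1,\dots,p_k]$, called *(reduced) chains*. The involution is reversal, and morphisms of projection algebras act entrywise. The product is
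$$[p_1,\dots,p_k]\bullet[q_1,\dots,q_l]=[p_1',\dots,p_k',q_1',\dots,q_l'], \tag{5}$$
where
$$p'=q_1\theta_{p_k},\qquad q'=p_k\theta_{q_1},\qquad p_i'=p'\theta_{p_k}\cdots\theta_{p_i},\qquad q_j'=q'\theta_{q_1}\cdots\theta_{q_j}.$$
We do not assume that these operations are well defined.

By Theorem A we may calculate inside the regular ∗-semigroup $S=S(P)$, where $q\theta_p=q^p=pqp$. The *value* of a path $(p_1,\dots,p_k)$ is the product $a=p_1\cdots p_k\in S$. The reversed path has value $a^*$. Using friendliness from the middle outwards gives
$$aa^*=p_1,\qquad a^*a=p_k. \tag{6}$$

### Two lemmas

For $e\in P$ and a word $w=x_{p_1}\cdots x_{p_k}$, define the *trace*
$$\operatorname{tr}_e(w)=(e,\ e^{p_1},\ e^{p_1p_2},\ \dots,\ e^{p_1\cdots p_k}).$$

**Lemma 1.** *If $w$ represents $a\in S$ and $eaa^*e=e$, then $\operatorname{tr}_e(w)$ is a path with value $ea$.*

*Proof.* Put $b_i=ep_1\cdots p_i$ for $0\le i\le k$. The entries of the trace are $e_i=b_i^*b_i$. The hypothesis gives $e\in b_iS$, so $b_ib_i^*e=e$. Since $b_i^*e=b_i^*$, this says that $b_ib_i^*=e$.

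Fix $i\ge1$, and write $b=b_{i-1}$, $f=e_{i-1}=b^*b$ and $p=p_i$. Thus $b_i=bp$ and $e_i=pfp$. Then
$$fpf=b^*(b_ib_i^*)b=b^*eb=f.$$
Using (1), we obtain
$$fe_if=(fp)^2f=f,\qquad e_ife_i=(pf)^3p=e_i,\qquad be_i=b(fp)^2=bfp=b_i.$$
The first two equations say that $e_{i-1}$ and $e_i$ are friendly. The third gives $e_0\cdots e_k=b_k=ea$ by induction. ∎

**Lemma 2.** *If $e,f$ are friendly and $f^p=f$, then $(e,e^p,f)$ and $(f,e^p,e)$ are paths, and*
$$(e,e^p,f)\approx(e,f),\qquad (f,e^p,e)\approx(f,e).$$

*Proof.* We have $pf=fp=f$, so $e^{pf}=fef=f$ and $f^{pe}=efe=e$. Hence $(e,f)$ and $(f,e)$ are both $p$-linked. Lemma 1 shows that $(e,e^p,f)=\operatorname{tr}_e(x_px_f)$ is a path, and so is its reverse. By (Ω3) and (Ω1),
$$(e,e^p,f)\approx(e,f,f)\approx(e,f),\qquad (f,e^p,e)\approx(f,f,e)\approx(f,e).\qquad ∎$$

### Step 1: equivalent paths have the same value

This is clear for (Ω1) and (Ω2). Suppose that $(e,f)$ is $p$-linked, so that $epfpe=e$ and $fpepf=f$. By Lemma 1,
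$$\operatorname{tr}_e(x_px_f)=(e,e^p,f)\qquad\text{and}\qquad\operatorname{tr}_f(x_px_e)=(f,f^p,e)$$
are paths with values $epf$ and $fpe$. Reversing the second shows that both sides of (Ω3) are paths with value $epf$.

Taking values therefore defines a map $\operatorname{val}\colon\mathrm{PG}(P)\to S$.

### Step 2: the inverse map

Let the word $w$ represent $a\in S$. By Lemma 1, $\operatorname{tr}_{aa^*}(w)$ is a path with value $a$. We claim that its class depends only on $a$.

It suffices to compare words $u\ell v$ and $urv$ representing $a$, where $\ell=r$ is a defining relation and $u,v$ may be empty. Both traces start at $aa^*$. They agree along $u$, reaching a projection $f$, say. They reach the same projection after $\ell$ and after $r$, because these words are equal in $S$. They then agree along $v$.

So we need only compare the subpaths $\operatorname{tr}_f(\ell)$ and $\operatorname{tr}_f(r)$. With $p,q$ as in the relation, put $g=f^p$, $h=g^q$ and $m=h^p$. The subpaths are as follows.

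| Relation | $\operatorname{tr}_f(\ell)$ | $\operatorname{tr}_f(r)$ |
|---|---|---|
| (R1) | $(f,g,g)$ | $(f,g)$ |
| (R2) | $(f,g,h,m,h)$ | $(f,g,h)$ |
| (R3) | $(f,g,h,m)$ | $(f,m)$ |

The paths in the first row are equivalent by (Ω1), and those in the second by (Ω2). For the third row we use Lemma 2 twice.

- Since $h,g$ are friendly and $g^p=g$, we have $(g,m,h)\approx(g,h)$.
- Since $f,m$ are friendly and $m^p=m$, we have $(f,g,m)\approx(f,m)$.

Together with (Ω2), these give
$$(f,g,h,m)\approx(f,g,m,h,m)\approx(f,g,m)\approx(f,m).$$

This proves the claim. Hence $N(a)=[\operatorname{tr}_{aa^*}(w)]$ is a well-defined chain with value $a$.

Conversely, let $(p_1,\dots,p_k)$ be any path with value $a$. Take $w=x_{p_1}\cdots x_{p_k}$. By (6) and friendliness,
$$N(a)=[p_1,p_1,p_2,\dots,p_k]=[p_1,\dots,p_k].$$
Thus $N$ and $\operatorname{val}$ are mutually inverse bijections.

### Step 3: the operations agree

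Let the two paths on the left of (5) have values $a$ and $b$. By (6), we may put $p=p_k=a^*a$ and $q=q_1=bb^*$. Then
$$p_k'=p'=pqp,\qquad q_1'=q'=qpq.$$
Since $p'a^*ap'=p'$ and $q'bb^*q'=q'$, Lemma 1 shows that the traces
$$(p',p_k',\dots,p_1')\qquad\text{and}\qquad(q',q_1',\dots,q_l')$$
are paths with values $p'a^*$ and $q'b$. Delete the repeated initial entry of each, and reverse the first. This gives paths $(p_1',\dots,p_k')$ and $(q_1',\dots,q_l')$ with values $ap'$ and $q'b$.

By (1) we have $p'q'=pq$, $p'q'p'=p'$ and $q'p'q'=q'$. So the tuple on the right of (5) is a path, and its value is
$$ap'q'b=apqb=ab.$$
By Step 2 its class is $N(ab)$, whichever representatives were chosen. Likewise, reversing a path with value $a$ gives the class $N(a^*)$.

The operations of $\mathrm{PG}(P)$ are therefore well defined, and they are those of $S$ transported along $N$. So $\mathrm{PG}(P)$ is a regular ∗-semigroup, and $\operatorname{val}$ is a ∗-isomorphism sending $[p]$ to $p$.

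Finally, a morphism $\phi\colon P\to Q$ preserves friendliness. It sends a path with value $a$ to a path with value $aS(\phi)$. Hence its entrywise action on chains is well defined and corresponds to $S(\phi)$. This proves naturality. ∎

**Remark.** Step 2 uses (Ω3) only through Lemma 2, that is, only when $e^p=e$ or $f^p=f$. These instances, together with (Ω1) and (Ω2), therefore connect any two paths with the same value, and so they generate $\approx$. This also recovers [1, Proposition 10.1], which underlies the description of the maximal subgroups of $\mathrm{PG}(P)$ as fundamental groups of a simplicial complex.
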